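\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\p}{\mathbb{P}}

\begin{document}

\title{Severi varieties and a torus action}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\def\thefootnote{\relax}
\footnotetext{{\it Mathematics Subject Classification\/}: 14M07, 14N05, 17A75.}}

\begin{center}
{\bf Abstract}
\end{center}

A Severi variety is a smooth, irreducible, non-degenerate complex projective
variety $X^n\subset\p^m$ with $m=\frac32n+2$ whose secant variety is not all of
$\p^m$. F.~Zak showed that there are exactly four of them (cf \cite{LV,Z}).
The purpose of this article is to give a short and elementary proof of his
theorem, starting from the definition.

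Several other proofs are known. J.~M.~Landsberg \cite{L} uses moving frames and
Clifford modules. P.-E.~Chaput starts from Zak's structure theorems, in
particular from the fact that the secant variety is a cubic. He proves that $X$
is homogeneous, and concludes with root systems \cite{C1} or with the
classification of Jordan algebras \cite{C2}. F.~Russo \cite{R1} finds the
possible dimensions by an induction on varieties of lines, based on
deformations of rational curves, and O.~Nash \cite{N} finds them by
$K$-theory; the varieties must then be identified. All these proofs rely on
Zak's results on tangencies, which are derived from the Fulton--Hansen
connectedness theorem.

None of these tools is needed here, and no dimension is treated separately.
Three general points of $X$ determine a three-dimensional torus preserving the
cone over $X$. Its weights force $X$ to be parametrized by
\[
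(u,v)\mapsto[1:u:v:N(u):N(v):uv],
\]
where $u,v$ run through an algebra with a non-degenerate quadratic form $N$
satisfying $N(uv)=N(u)N(v)$. Hurwitz's theorem, whose proof I include, leaves
four possibilities. Apart from the well-known existence of the four varieties,
I only quote Terracini's lemma, the trisecant lemma and the linearity of
general Gauss fibres. The proof is complete at the end of Section~3. In
Section~4, homogeneity, the cubic and its Cremona transformation are obtained
as consequences.

\section{Preliminaries on secant varieties and an example}

Write $n=2a$ and $V=\C^{3a+3}$. I work with affine cones, denoted by the same
letters as the projective varieties, and \emph{dimensions are those of the
cones}. Thus $X$ spans $V$, is smooth away from $0$ and has dimension $2a+1$,
and the secant variety $S=\overline{X+X}$ has dimension at most $3a+2$. For
$x\in X-\{0\}$, let $T_x\subset V$ be the tangent space to $X$ at $x$; it
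contains $x$. A quadratic map and its polarization are denoted by the same
letter, so that $q(x,x)=q(x)$.

There is a dense open subset $U$ of the smooth locus of $S$, disjoint from $X$,
such that the following hold for every $p\in U$, with $H_p:=T_pS$.
\begin{itemize}
\item[(F1)] \emph{Terracini's lemma.} Whenever $p=x+y$ with $x,y\in X$, we have
$H_p=T_x+T_y$.
\item[(F2)] \emph{Linearity of Gauss fibres.} The closure $\Sigma_p$ of the set
of smooth points of $S$ with tangent space $H_p$ is a linear subspace of $H_p$.
\item[(F3)] \emph{Trisecant lemma.} One can write $p=x+y$ with $x,y\in X$,
$x\notin T_y$, $y\notin T_x$ and $X\cap(\C x+\C y)=\C x\cup\C y$.
\end{itemize}
These classical facts hold for every irreducible non-degenerate complex
variety of codimension at least two (cf \cite[Chapter 1]{R2}). The first is
generic smoothness of the addition map $X\times X\to S$. The third says that a
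general secant line meets the variety in only two points and is tangent at
neither. Note that $\Sigma_p\cap U=\{p'\in U:H_{p'}=H_p\}$.

The dimension formula in the next lemma is the main point of Zak's theorem on
tangencies. It is usually deduced from the connectedness theorem
(cf \cite[\S7]{FL}), but a direct argument suffices.

\begin{lemm}\label{join}
Let $H\subsetneq V$ be a linear subspace and $Y\subset X$ a Zariski closed cone
such that $T_y\subset H$ for all $y\in Y-\{0\}$. Then every point of
$\overline{Y+X}$ outside $H$ lies in $Y+X$, and
$\dim\overline{Y+X}=\dim Y+\dim X$. In particular
\[
\dim Y\le\dim S-\dim X\le a+1.
\]
\end{lemm}

\begin{proof}
Suppose that $p_k=y_k+x_k$ tends to $p\notin H$, with $y_k\in Y$ and
$x_k\in X$. I claim that $(y_k)$ is bounded. If not, we may assume that
$\varepsilon_k=1/\|y_k\|$ tends to $0$ and that $-\varepsilon_ky_k$ tends to
some $y\in Y-\{0\}$. The points $-\varepsilon_ky_k$ and $\varepsilon_kx_k$ of
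$X$ differ by $\varepsilon_kp_k$. So both tend to $y$, and the direction of the
chord joining them tends to that of $p$. A limit of chords at a smooth point is
tangent, hence $p\in T_y\subset H$, a contradiction.

The first assertion follows by extracting a convergent subsequence, since the
Zariski closure of the constructible set $Y+X$ is its usual closure. Taking
$p_k=p$, we also see that the fibres of the addition map $Y\times X\to V$ over
$V-H$ are bounded affine algebraic sets, hence finite. As $Y\subset H$, these
fibres fill the dense open subset $Y\times(X-H)$ of $Y\times X$. This gives the
dimension.
\end{proof}

The second lemma is a weak form of Zak's description of the entry loci
(cf \cite{LV,Z}, and \cite{FR} for earlier work), and the use of (F2) and (F3)
to prove it is traditional. It concerns general points only, and does not claim
that the quadrics are smooth.

\begin{lemm}\label{quadric}
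Let $p\in U$. Then $H_p$ is a hyperplane, $\dim\Sigma_p=a+2$, and there is a
quadratic form $q_p$ on $\Sigma_p$ whose zero set $Q_p$ is contained in $X$ and
has the following properties.
\begin{itemize}
\item[(a)] If $p=x+y$ with $x,y\in X$, then $x,y\in Q_p$.
\item[(b)] If $x\in Q_p-\{0\}$, then $x^\perp\subset T_x\subset H_p$, where
$x^\perp\subset\Sigma_p$ is the orthogonal of $x$ for $q_p$.
\item[(c)] Every point of $S$ outside $H_p$ lies in $Q_p+X$.
\end{itemize}
\end{lemm}

\begin{proof}
I omit the index $p$. Let $Z=\{(x,y)\in X\times X:x+y\in\Sigma\cap U\}$ and let
$Q\subset X$ be the closure of its first projection. By symmetry
$Z\subset Q\times Q$, which gives (a). By (F1), addition is a submersion over
$U$, so $Z$ has pure dimension
\[
\dim Z=\dim\Sigma+2\dim X-\dim S\ge\dim\Sigma+a.
\]

Let $(x,y)\in Z$, so that $T_x+T_y=H$. For all but finitely many $t\in\C$, the
point $tx+y$ lies in $U$, and its tangent space is again $T_x+T_y$; thus
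$(tx,y)\in Z$. It follows that $Q$ is a cone and, $\Sigma$ being linear, that
$Q\subset\Sigma$. This inclusion is strict because $p\notin X$. Therefore
\[
2\dim Q\ \ge\ \dim Z\ \ge\ \dim\Sigma+a\ \ge\ \dim Q+1+a.
\]
On the other hand, the closed condition $T_x\subset H$ holds on all of
$Q-\{0\}$, so Lemma \ref{join} gives $\dim Q\le\dim S-\dim X\le a+1$. All these
inequalities are thus equalities:
\[
\dim Q=a+1,\quad\dim\Sigma=a+2,\quad\dim Z=2a+2,\quad\dim S=3a+2.
\]
Lemma \ref{join} now yields $\overline{Q+X}=S$, and (c).

Each component of $Z\subset Q\times Q$ has dimension $2a+2$, so its first
projection has dimension $a+1$. Hence $Q$ is a hypersurface of $\Sigma$; let
$q$ be its reduced equation. Since $Q\subset X$, we have
$\ker d_xq\subset T_x$ for all $x\in Q-\{0\}$. Take $x,y$ as in (F3). The
restriction of $q$ to $\C x+\C y$ vanishes exactly on $\C x$ and $\C y$, and
these zeros are simple because $y\notin T_x$ and $x\notin T_y$. So $q$ has
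degree two. Then $\ker d_xq=x^\perp$ for every $x\in Q$, which proves (b).
\end{proof}

The method is best seen on $\p^2\times\p^2$. Here $a=2$ and $X$ consists of the
$3\times3$ matrices $M=(m_{ij})$ of rank at most one. Let $E_{ij}$ be the matrix
units and $e_i=E_{ii}$. For $p=e_2+e_3$, the hyperplane $H_p$ is $\{m_{11}=0\}$,
the space $\Sigma_p$ is the lower right $2\times2$ block, and $q_p$ is the
determinant of this block. If $D=\mathrm{diag}(t_1,t_2,t_3)$, the map
$M\mapsto DMD$ preserves $X$. For $\{i,j,k\}=\{1,2,3\}$, it multiplies $e_i$ by
$t_i^2$ and the plane $A_i=\C E_{jk}+\C E_{kj}$ by $t_jt_k$. The points of $X$
with $m_{11}=1$ are the matrices
\[
\begin{pmatrix}
1&u_1&v_2\\
u_2&u_1u_2&u_2v_2\\
v_1&u_1v_1&v_1v_2
\end{pmatrix}.
\]
Their entries are $1,u,v,N(u),N(v),uv$ for the algebra $\C\times\C$ with
$N(u)=u_1u_2$, and the degrees of each entry in $u$ and in $v$ can be read off
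from its weight. We shall construct the same torus for any Severi variety.

\section{Symmetries of Severi varieties}

The following proposition is the heart of the proof. It produces a
$\C^*$-action of Euler type in the sense of B.~Fu and J.-M.~Hwang \cite{FH},
who showed that varieties with many such actions are determined by their
fundamental forms. The fact that two of the quadrics $Q_p$ meet is already
important in Zak's proof.

\begin{prop}\label{euler}
Let $p\in U$, and let $z\in X-H_p$ be such that $z+X$ meets $U$. Then
\[
V=\C z\oplus(T_z\cap H_p)\oplus\Sigma_p.
\]
Let $g(t)$ act on these summands by $t^2$, $t$ and $1$ respectively. Then
$g(t)X\subset X$ for all $t\in\C$, and $g(0)X\subset Q_p$.
\end{prop}

\begin{proof}
For $y$ in a dense open subset of $X$, the point $p'=z+y$ lies in $U$ and not
in $H_p$. By Lemma \ref{quadric}(c), we also have $p'=x+x'$ with $x\in Q_p$ and
$x'\in X$; here $x\ne0$ since $p'\notin X$. By (a), the three points $x,y,z$
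lie on $Q_{p'}$.

Take orthogonals in $\Sigma_{p'}$, for the form $q'=q_{p'}$. By (b), applied to
$p'$ and to $p$,
\[
z^\perp\subset T_z\qquad\text{and}\qquad x^\perp\subset T_x\subset H_p.
\]
As $z\notin H_p$, the isotropic vectors $z$ and $x$ are not orthogonal. We can
therefore write
\[
y=\lambda z+w+\nu x,\qquad\lambda,\nu\in\C,\quad
w\in z^\perp\cap x^\perp\subset T_z\cap H_p.
\]
Since these points $y$ span $V$, the three subspaces of the statement span $V$.
Their dimensions are $1$, $2a$ and $a+2$, so the sum is direct.

Now $g(t)y=t^2\lambda z+tw+\nu x$ lies in $\Sigma_{p'}$, and
\[
q'(g(t)y)=t^2\bigl(2\lambda\nu\,q'(z,x)+q'(w)\bigr)=t^2q'(y)=0.
\]
So $g(t)y\in Q_{p'}\subset X$, and $g(0)y=\nu x\in Q_p$. We conclude by
density.
\end{proof}

From now on $\{i,j,k\}=\{1,2,3\}$. Call $(e_1,e_2,e_3)\in X^3$ a
\emph{triangle} if, for each $i$, the point $p_i=e_j+e_k$ lies in $U$ and
$e_i\notin H_{p_i}$. For each $i$ this is a non-empty open condition, so
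triangles form a dense open subset of $X^3$. Fix one, and write
$H_i,\Sigma_i,q_i,Q_i$ for the objects attached to $p_i$.

The vectors $e_j,e_k\in\Sigma_i$ are isotropic for $q_i$. They are not
orthogonal, because $e_j^\perp\subset T_{e_j}\subset H_k$ and $e_k\notin H_k$.
Setting $A_i=e_j^\perp\cap e_k^\perp$, we get
\begin{equation}\label{sigma}
\Sigma_i=\C e_j\oplus\C e_k\oplus A_i,\qquad\dim A_i=a,\qquad
A_i\subset T_{e_j}\cap T_{e_k}.
\end{equation}

\begin{coro}\label{torus}
We have $V=\C e_1\oplus\C e_2\oplus\C e_3\oplus A_1\oplus A_2\oplus A_3$, and
$X$ is stable under the torus $(\C^*)^3$ acting by $t_i^2$ on $e_i$ and by
$t_jt_k$ on $A_i$. Moreover $T_{e_i}\cap H_i=A_j\oplus A_k$, and $H_i$ is the
sum of the five summands other than $\C e_i$.
\end{coro}

\begin{proof}
Proposition \ref{euler} applies to $p=p_i$ and $z=e_i$, and gives maps $g_i(t)$.
By (\ref{sigma}), $A_j$ and $A_k$ lie in $T_{e_i}\cap H_i$. So $g_i(t)$ acts by
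$t^2$ on $e_i$, by $t$ on $A_j$ and $A_k$, and trivially on $e_j$, $e_k$ and
$A_i$. The product $g_1(t_1)g_2(t_2)g_3(t_3)$ therefore acts on the six
subspaces by the six stated characters. These are distinct, so the sum is
direct. The equalities follow by counting dimensions.
\end{proof}

In the language of Jordan algebras, which we do not need, this is the Peirce
decomposition.

\section{Classification by composition algebras}

We can now prove the theorem of F.~Zak.

\begin{theo}\label{main}
Up to projective equivalence, the Severi varieties are exactly:
\begin{itemize}
\item for $n=2$, the Veronese surface in $\p^5$;
\item for $n=4$, the Segre variety $\p^2\times\p^2\subset\p^8$;
\item for $n=8$, the Grassmannian $G(2,6)\subset\p^{14}$;
\item for $n=16$, the closed $E_6$-orbit $\mathcal E_6\subset\p^{26}$.
\end{itemize}
\end{theo}

A \emph{composition algebra} is a finite-dimensional complex algebra $A$ with
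unit, not necessarily associative, together with a non-degenerate quadratic
form $N$ such that $N(uv)=N(u)N(v)$.

\begin{prop}\label{param}
There are a composition algebra $A$ of dimension $a$ and an isomorphism
$V\simeq\C\oplus A\oplus A\oplus\C\oplus\C\oplus A$ under which $X$ is the
closure of the cone over
\[
\{(1,u,v,N(u),N(v),uv):u,v\in A\}.
\]
\end{prop}

\begin{proof}
The affine chart $X_1=X\cap(e_1+H_1)$ of the projective variety is smooth and
irreducible, and its tangent space at $e_1$ is $A_3\oplus A_2$. Near $e_1$ it
is therefore a graph, formed by the points
\[
\varphi(u,v)=e_1+u+v+\alpha(u,v)e_2+\beta(u,v)e_3+\mu(u,v),
\qquad u\in A_3,\ v\in A_2,
\]
where $\alpha,\beta,\mu$ are holomorphic near $0$ and $\mu$ has values in
$A_1$. The elements $(1,s,t)$ of the torus preserve $X_1$, so for $s,t$ near
$1$,
\[
\alpha(su,tv)=s^2\alpha(u,v),\quad
\beta(su,tv)=t^2\beta(u,v),\quad
\mu(su,tv)=st\,\mu(u,v).
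\]
Comparing Taylor series, we see that $\alpha$ is a quadratic form in $u$ alone,
$\beta$ is a quadratic form in $v$ alone, and $\mu$ is bilinear. In particular
$\varphi$ is polynomial, and $X_1=\varphi(A_3\times A_2)$ by irreducibility.

After scaling $q_1$, we have
$q_1(\lambda_2e_2+\lambda_3e_3+w)=\lambda_2\lambda_3-N(w)$ for $w\in A_1$, where
$N$ is a quadratic form on $A_1$. By Proposition \ref{euler}, the point
$g_1(0)\varphi(u,v)=\alpha(u)e_2+\beta(v)e_3+\mu(u,v)$ lies on $Q_1$, that is
\begin{equation}\label{compo}
N(\mu(u,v))=\alpha(u)\beta(v).
\end{equation}

Let $R\subset A_3$ be the radical of $\alpha$. The space $T_{\varphi(u,v)}$ is
spanned by $\varphi$ and its first derivatives at $(u,v)$. If $u\in R$, these
vectors have no component on $e_2$, so $T_{\varphi(u,v)}\subset H_2$. Lemma
\ref{join}, applied to the closure of the cone over $\varphi(R\times A_2)$,
gives $\dim R+a+1\le a+1$. So $\alpha$ is non-degenerate, and likewise $\beta$.

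We obtain a unit by a standard device of Kaplansky \cite{K}. Choose $u_0,v_0$
with $\alpha(u_0)=\beta(v_0)=1$. By (\ref{compo}), the maps
$u\mapsto\mu(u,v_0)$ and $v\mapsto\mu(u_0,v)$ pull $N$ back to $\alpha$ and
$\beta$. They are therefore injective, hence bijective. Use them to identify
$A_3$ and $A_2$ with $A:=A_1$. Then $\alpha=\beta=N$, and $\mu$ becomes a
product on $A$ with unit $\mu(u_0,v_0)$.
\end{proof}

For completeness I recall the classical doubling proof of Hurwitz's theorem
(cf \cite{J} or \cite[Chapter 6]{CS}).

\begin{lemm}[Hurwitz]\label{hurwitz}
A composition algebra $(A,N)$ has dimension $1$, $2$, $4$ or $8$, and is
determined up to isomorphism by its dimension.
\end{lemm}

\begin{proof}
Write $\langle u,v\rangle=N(u,v)$ and $\bar u=2\langle u,1\rangle-u$.
Polarization gives
\begin{equation}\label{polar}
\langle uv,u'v'\rangle+\langle uv',u'v\rangle
=2\langle u,u'\rangle\langle v,v'\rangle.
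\end{equation}
Taking $u'=1$ or $v'=1$ shows that left and right multiplication by $u$ are
adjoint to left and right multiplication by $\bar u$. It follows that
$\overline{uv}=\bar v\bar u$, and (\ref{polar}) can be rewritten as
\begin{equation}\label{alt}
\bar u(vw)+\bar v(uw)=2\langle u,v\rangle w=(wu)\bar v+(wv)\bar u.
\end{equation}

Let $B\subsetneq A$ be a subalgebra containing $1$ on which $N$ is
non-degenerate. Choose $\ell\perp B$ with $N(\ell)=1$, so that
$\bar\ell=-\ell$, and let $b,c\in B$. We have
$\langle c\ell,b\rangle=\langle\ell,\bar cb\rangle=0$, so
$N(b+c\ell)=N(b)+N(c)$. From (\ref{alt}) we get $\ell b=\bar b\ell$ and
$(b\ell)\ell=-b$, and then
\begin{gather*}
b(c\ell)=b(\ell\bar c)=\ell(\bar b\bar c)=(cb)\ell,\qquad
(c\ell)b=(c\bar b)\ell,\\
(b\ell)(c\ell)=\bar c((b\ell)\ell)=-\bar cb.
\end{gather*}
Thus $B\oplus B\ell$ is a non-degenerate subalgebra of dimension $2\dim B$,
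whose product and form are determined by those of $B$. Moreover, for
$b',c'\in B$, identity (\ref{polar}) with $(u,v,u',v')=(b,b',c\ell,c'\ell)$
becomes $\langle c'(bb'),c\rangle=\langle(c'b)b',c\rangle$. So $B$ is
associative.

Starting from $B_0=\C$ and doubling repeatedly, we reach $A=B_r$, which has
dimension $2^r$ and depends only on $r$. Conjugation is non-trivial on $B_1$.
Hence $B_2$ is not commutative, as $\ell b=\bar b\ell$. Hence $B_3$ is not
associative, as $b(c\ell)=(cb)\ell$. So $B_3$ cannot be a proper subalgebra,
and $r\le3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{param} and Lemma \ref{hurwitz}, $n=2a$ equals $2$, $4$, $8$
or $16$, and for each of these values there is at most one Severi variety up to
projective equivalence.

Conversely, the four listed varieties are smooth and non-degenerate, and
satisfy $m=\frac32n+2$. In the first three cases, a sum of two points of the
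cone is a symmetric $3\times3$ matrix of rank at most $2$, a $3\times3$ matrix
of rank at most $2$, or a skew $6\times6$ matrix of rank at most $4$; so
$S\ne V$. The fourth variety is the singular locus of the $E_6$-invariant cubic
(cf \cite{LV}), and a cubic contains every line joining two of its singular
points. So all four are Severi varieties.
\end{proof}

\section{Further geometric properties}

The homogeneity of $X$ and the birationality of the polar map of $S$ are proved
a priori in \cite{C1}, from Zak's theorem that $S$ is a cubic. All three facts
follow from the parametrization, without using Lemma \ref{hurwitz} or the list.

Given a triangle, write the elements of $V$ as $\xi=\lambda e_1+w+s$, with
$w\in A_3\oplus A_2$ and $s\in\Sigma_1$. The proof of Proposition \ref{param}
shows that $q=q_1$ is non-degenerate, and that
\[
X-H_1=\{\lambda\ne0,\ \lambda s=f(w)\}
\]
for a non-zero quadratic map $f$ with $q(f(w))=0$. Let $F$ be a reduced
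equation of the hypersurface $S$.

\begin{lemm}\label{span}
As the triangle varies, the linear forms $\lambda$ span $V^*$.
\end{lemm}

\begin{proof}
Suppose that $v\in H_1$ for every triangle. The points $p_1$ are dense in $S$,
so the derivative $\partial_vF$ vanishes on $S$. It is then zero, having
smaller degree than $F$. Thus $F$ is invariant under translation by $\C v$,
and $p+\C v\subset\Sigma_p$ for all $p\in U$. So $v$ lies in
$\Sigma_1\cap\Sigma_2\cap\Sigma_3$, which is zero by Corollary \ref{torus}.
\end{proof}

\begin{prop}
The projective variety $X$ is homogeneous.
\end{prop}

\begin{proof}
For $w_0\in A_3\oplus A_2$, the linear automorphism
\[
(\lambda,w,s)\mapsto
\bigl(\lambda,\ w+\lambda w_0,\ s+2f(w,w_0)+\lambda f(w_0)\bigr)
\]
sends $(1,w,f(w))$ to $(1,w+w_0,f(w+w_0))$. These maps therefore preserve $X$
and act transitively on the chart $\lambda\ne0$. By Lemma \ref{span} such
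charts cover the projective variety, and any two of them meet.
\end{proof}

\begin{prop}
$S$ is a cubic whose singular locus is $X$. The map $\xi\mapsto d_\xi F$
induces a birational map $\p V\dashrightarrow\p V^*$ whose inverse is given by
quadrics.
\end{prop}

\begin{proof}
By Lemma \ref{quadric}(c), a point with $\lambda\ne0$ lies in $S$ if and only
if $s'=s-f(w)/\lambda$ lies in $Q_1$. Now
\[
\lambda q(s')=\lambda q(s)-2q(s,f(w))
\]
is a cubic form. It is irreducible, since it has degree one in $\lambda$ with
coprime coefficients, so we may take it for $F$. In the coordinates
$(\lambda,w,s')$, the singular points of $S$ with $\lambda\ne0$ are given by
$s'=0$, so they are the points of $X-H_1$. By Lemma \ref{span}, the singular
locus of $S$ is $X$.

Finally, $\partial F/\partial s=2q(\lambda s-f(w),\cdot)$ and
$q(\lambda s-f(w))=\lambda F$. As $q$ is non-degenerate, $\lambda(\xi)F(\xi)$
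is a quadratic form in $d_\xi F$. This holds for every triangle, so by Lemma
\ref{span} there is a quadratic map $\Phi:V^*\to V$ such that
$\Phi(d_\xi F)=F(\xi)\,\xi$. It induces the required inverse.
\end{proof}

\end{document}
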